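\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hXi}{\widehat\Xi_n}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the estimation rates for density-dependent McKean--Vlasov diffusions}
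\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belomestny and Morozova proved that a ReQU sieve maximum-likelihood estimator recovers the stationary density of a density-dependent McKean--Vlasov diffusion at the Kullback--Leibler rate $(b_n\log n/n)^{2(\beta+1)/(2\beta+3)}$, and the $\beta$-H\"older drift coefficient at the $L^2$-rate $(b_n\log n/n)^{\beta/(2\beta+3)}$, where $b_n\lesssim\log n$. We give a short, self-contained proof of both rates and of the corresponding minimax lower bound. It rests on one exact identity for the ratio of two stationary densities, and it neither linearizes nor truncates the model. The oracle inequality comes out without tail remainders and, on $\R^d$, no condition on the level sets of the potential is needed.

\medskip
\noindent\textbf{Keywords:} McKean--Vlasov SDEs, sieve maximum likelihood, ReQU networks, invariant density, minimax rates.\\
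\noindent\textbf{MSC 2020:} 62G05, 62G20, 60H10, 60J60.
\end{abstract}

\section{Introduction}

Suppose that $n$ independent particles are observed in equilibrium, each following
\begin{equation}\label{eq:sde}
 \mathrm dX_t=-\Xi_0(p_t(X_t))\nabla V(X_t)\dd t+\sqrt2\dd W_t ,
\end{equation}
where $p_t$ is the density of $X_t$ and $W$ is a Brownian motion in $\R^d$. The potential $V$ is given. The task is to estimate the coefficient $\Xi_0$, of smoothness $\beta>1$, and the stationary density $\pi_0$ that it generates.

For a maximum-likelihood estimator $\hXi$ over a neural-network sieve, \citet{BM} obtained
\begin{equation}\label{eq:rates}
\begin{aligned}
 \KL(\pi_0\Vert\pi_{\hXi})&=O_\Prob\bigl((b_n\log n/n)^{2(\beta+1)/(2\beta+3)}\bigr),\\
 \|\hXi-\Xi_0\|_{L^2(I)}&=O_\Prob\bigl((b_n\log n/n)^{\beta/(2\beta+3)}\bigr).
\end{aligned}
\end{equation}
Here $I$ is a compact interval inside the range of $\pi_0$, and $b_n=1$ on a bounded domain, $b_n=\log n$ on $\R^d$. They also showed that the second rate is optimal up to logarithms. Their proof linearizes $\xi\mapsto\pi_\xi$, corrects a spline cell by cell, integrates scores along paths of models, proves an oracle inequality for a truncated experiment, transfers it back, and localizes the mode of the estimated density.

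We prove the same theorems, for the same estimator, without these steps. The simplifications are the following.
\begin{enumerate}
\item The mean value theorem gives an exact formula, \eqref{eq:identity}, for $\log(\pi_\xi/\pi_\zeta)$. Approximation, discretization, inversion and the lower bound are all read off from it.
\item We interpolate the primitive of $\Xi_0$ on the knots $U(j/m)^2$ and differentiate. One integration by parts shows that the resulting log-density error is $O(m^{-\beta-1})$ \emph{uniformly in space}. No weighted norm or moment correction is involved.
\item Markov's inequality, applied to the power $\lambda\asymp1/b_n$ of the likelihood ratio, gives the oracle inequality directly in the full experiment.
\item The uniform bound on log-densities also gives the lower bound, through Fano's inequality.
\end{enumerate}

Section~\ref{sec:lit} records what is taken from earlier work. Section~\ref{sec:model} sets up the model and the identity, and Section~\ref{sec:sieve} treats the sieve. The density rate, the coefficient rate and the lower bound occupy Sections~\ref{sec:oracle}, \ref{sec:coef} and~\ref{sec:lower}. Proofs are given in the Appendix.

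\section{Literature Review}\label{sec:lit}

Equilibria of Fokker--Planck equations with pointwise dependence on the density are studied by \citet{BR}; for \eqref{eq:sde} with quadratic $V$, see \citet{BMou}. Likelihood estimation from the invariant law, for a drift depending on the distribution function, is due to \citet{BO}. The closest work is \citet{BM}, which contains the only previous proof of \eqref{eq:rates} that we know of. From it we take the statements, the sieve and the representation \eqref{eq:pi}. We also follow it in grading the knots, in recovering the coefficient through an interpolation inequality, and in perturbing $(r\xi(r))^{-1}$ for the lower bound. None of its lemmas is assumed here.

Our general tools are classical. Bounding likelihood ratios by an exponential Markov inequality and a union bound goes back to \citet{BC} and \citet{Zhang}. Lemma~\ref{lem:exp} is an elementary instance of the comparisons between R\'enyi-type and Kullback--Leibler divergences in \citet{WS} and \citet{GM}; see also \citet{Kaji}. Gaining an order by integrating a spline error by parts is a familiar device of numerical analysis. Exact ReQU representations of splines are used by \citet{BNPS}, and sparse networks are counted as in \citet{SH}. The Varshamov--Gilbert bound and Fano's inequality \citep[Chapter~2]{Tsy} are quoted, for the lower bound only.

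\section{Model, stationary representation, and the comparison identity}\label{sec:model}

\subsection{Model assumptions}

The state space $D$ is either $\R^d$, in which case $b_n:=\log n$, or a bounded connected open set, in which case $b_n:=1$. Spatial integrals are over $D$. Adding a constant to $V$ changes nothing, so we take $\inf_DV=0$.

\begin{assumption}\label{ass:V}
The potential $V\in C^1(\R^d)$ is coercive, and $Z_a:=\int e^{-aV}<\infty$ for all $a>0$.
\end{assumption}

Fix $0<\kappa<K$ and $U\ge\max\{1,Z_K^{-1}\}$. A \emph{coefficient} is a continuous function $\xi:[0,U]\to[\kappa,K]$, continued by $\xi(U)$ beyond $U$. For $\beta>1$ write $\beta=k+\alpha$, with an integer $k\ge1$ and $\alpha\in(0,1]$. Let $[f]_\alpha$ be the $\alpha$-H\"older seminorm, let $\|f\|_{\cH^\beta}=\sum_{l\le k}\|f^{(l)}\|_\infty+[f^{(k)}]_\alpha$, and let $\cH^\beta(H)$ be the closed ball of radius $H$ for this norm on $[0,U]$.

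\begin{assumption}\label{ass:Xi}
The true coefficient satisfies $\Xi_0\in\cH^\beta(H)$ and $\kappa+\eta_0\le\Xi_0\le K-\eta_0$ for some $\eta_0>0$.
\end{assumption}

Assumption~\ref{ass:V} is in force throughout, and Assumption~\ref{ass:Xi} until Section~\ref{sec:lower}. The letters $C,c$ denote positive constants that may change from line to line. They depend only on the fixed parameters of the model, the sieve and the interval $I$, and never on $n$, $m$, $\delta$ or the candidate coefficient.

\subsection{Invariant density}

Set $g_\xi(r)=\int_1^r(u\xi(u))^{-1}\dd u$. The derivative of $z\mapsto g_\xi(e^z)$ is $1/\xi(e^z)$. Hence $g_\xi$ is an increasing bijection from $(0,\infty)$ to $\R$, and for all $r,r'>0$,
\begin{equation}\label{eq:mvt}
 \log(r/r')=\omega\,\bigl(g_\xi(r)-g_\xi(r')\bigr)\quad\text{for some }\omega\in[\kappa,K].
\end{equation}
For a positive density $\pi$, the zero-flux equation $\nabla\pi+\pi\,\xi(\pi)\nabla V=0$ says that $g_\xi(\pi)+V$ is constant. The stationary model is therefore the following.

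\begin{proposition}\label{prop:pi}
For each coefficient $\xi$ there is exactly one $\mu_\xi\in\R$ for which
\begin{equation}\label{eq:pi}
 \pi_\xi:=g_\xi^{-1}(\mu_\xi-V)
\end{equation}
is a probability density. It satisfies $Z_\kappa^{-1}e^{-KV}\le\pi_\xi\le Z_K^{-1}e^{-\kappa V}$. In particular,
\begin{equation}\label{eq:env}
 0<\pi_\xi\le U,\qquad|\log\pi_\xi|\le C(1+V),\qquad\int e^{\kappa V/2}\pi_\xi\le C.
\end{equation}
\end{proposition}
See Appendix~\ref{pf:pi} for the proof. A subscript $0$ will refer to $\Xi_0$.

\subsection{Comparison of two stationary densities}

Let $\xi,\zeta$ be coefficients, and put $G=g_\xi-g_\zeta$ and $\mu=\mu_\xi-\mu_\zeta$. By \eqref{eq:pi}, we have $g_\xi(\pi_\xi)-g_\xi(\pi_\zeta)=\mu-G(\pi_\zeta)$. So \eqref{eq:mvt} gives
\begin{equation}\label{eq:identity}
 \log\frac{\pi_\xi(x)}{\pi_\zeta(x)}=\omega(x)\bigl(\mu-G(\pi_\zeta(x))\bigr),\qquad\kappa\le\omega(x)\le K .
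\end{equation}
The constant $\mu$ never has to be computed: it is enough that both densities have mass one. Write $\osc G=\sup_{(0,U]}G-\inf_{(0,U]}G$ and $\chi^2(p\Vert q)=\int p^2/q-1$.

\begin{lemma}\label{lem:compare}
For any coefficients $\xi,\zeta$ the following hold.
\begin{enumerate}
\item[(i)] $|\log(\pi_\xi/\pi_\zeta)|\le K\osc G$ on $D$. If $K\osc G\le1$, then
\[
 \KL(\pi_\zeta\Vert\pi_\xi)\le\chi^2(\pi_\zeta\Vert\pi_\xi)\le3K^2(\osc G)^2 .
\]
\item[(ii)] $|\log(\pi_\xi/\pi_\zeta)|\le C\|\xi-\zeta\|_\infty(1+V)$ on $D$.
\end{enumerate}
\end{lemma}
See Appendix~\ref{pf:compare} for the proof.

\section{Neural-Network Sieve and Interpolation of the Primitive}\label{sec:sieve}

\subsection{The sieve and the estimator}

A ReQU network $N:\R\to\R$ alternates affine maps with coordinatewise applications of $\sigma(z)=(z_+)^2$. For $m\ge2$, let $\mathrm{NN}_m$ consist of the networks with $L$ hidden layers of width at most $C_pm$ and at most $\lceil C_sm\rceil$ nonzero parameters, each of modulus at most $m^{C_B}$. Fix $0<\tau<\eta_0/(4(K-\kappa))$ and a Lipschitz map $S_\tau:\R\to[0,1]$ that is the identity on $[\tau,1-\tau]$. The sieve of \citet{BM} is
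\[
 \cX_m=\{\kappa+(K-\kappa)S_\tau\circ N:\ N\in\mathrm{NN}_m\}\cap\cH^\beta(H_1).
\]
Given independent observations $X_1,\dots,X_n$ from $\pi_0$, the estimator is
\[
 \hXi\in\operatorname*{arg\,max}_{\xi\in\cX_m}\ \sum_{i=1}^n\log\pi_\xi(X_i).
\]
The sieve is compact in the uniform norm, and the likelihood is continuous by Lemma~\ref{lem:compare}(ii). So a maximizer exists whenever the sieve is nonempty.

\subsection{Approximation and size of the sieve}

By Lemma~\ref{lem:compare}(i), a good approximant is one for which $\osc(g_\xi-g_0)$ is small. The obstacle is the factor $1/u$ in the definition of $g_\xi$. On quadratically spaced knots, the cell containing $u$ has effective width $\sqrt u/m$, and this compensates for that factor when $\beta>1$.

\begin{lemma}\label{lem:sieve}
Let $L$, and then $C_p,C_s,C_B,H_1$, be sufficiently large constants. There is $m_0\ge2$ such that, for all $m\ge m_0$:
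\begin{enumerate}
\item[(i)] some $\xi_m\in\cX_m$ satisfies $\osc(g_{\xi_m}-g_0)\le Cm^{-\beta-1}$, and therefore $\chi^2(\pi_0\Vert\pi_{\xi_m})\le Cm^{-2(\beta+1)}$;
\item[(ii)] for $n\ge m$, there is a set $\cN\subset\cX_m$ with $\log|\cN|\le Cm\log n$ that comes within uniform distance $1/n$ of every element of $\cX_m$.
\end{enumerate}
\end{lemma}
See Appendix~\ref{pf:sieve} for the proof. From now on the sieve constants are fixed as in this lemma.

\section{Oracle Inequality for the Stationary Density}\label{sec:oracle}

Write $P_0f=\int f\pi_0$, $P_nf=n^{-1}\sum_if(X_i)$ and $\ell_\xi=\log(\pi_0/\pi_\xi)$, so that $P_0\ell_\xi=\KL(\pi_0\Vert\pi_\xi)$. Our only concentration tool is Markov's inequality for $e^{nP_nf}$:
\begin{equation}\label{eq:markov}
 \Prob\bigl(P_nf>\log P_0e^f+t/n\bigr)\le e^{-t}.
\end{equation}
The next lemma supplies the exponential moment to be used in it.

\begin{lemma}\label{lem:exp}
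For each $n\ge2$ there is $\lambda\in(0,1/2]$ with $1/\lambda\le Cb_n$ such that every coefficient $\xi$ satisfies
\[
 \lambda^{-1}\log P_0e^{-\lambda\ell_\xi}\le-\tfrac12P_0\ell_\xi+C/n .
\]
\end{lemma}
See Appendix~\ref{pf:exp} for the proof.

\begin{theorem}\label{thm:oracle}
Let Assumptions~\ref{ass:V} and~\ref{ass:Xi} hold, and let $n\ge2$, $m\ge m_0$ and $\delta\in(0,1)$. With probability at least $1-\delta$,
\begin{equation}\label{eq:oracle}
 \KL(\pi_0\Vert\pi_{\hXi})\le\mathfrak R:=C\Bigl(m^{-2(\beta+1)}+\frac{b_n(m\log n+\log(1/\delta))}{n}\Bigr).
\end{equation}
For $m\asymp(n/(b_n\log n))^{1/(2\beta+3)}$, this gives the first rate in \eqref{eq:rates}.
\end{theorem}
See Appendix~\ref{pf:oracle} for the proof.

\begin{remark}
Theorem~\ref{thm:oracle} implies Theorem~6.2 of \citet{BM}. There the bound has two more nonnegative terms, and the probability $1-\delta$ is multiplied by the probability that no observation is truncated. That theorem also assumes polynomial growth of the level-set measure of $V$, which we do not use.
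\end{remark}

\section{Upper Rate for the Coefficient}\label{sec:coef}

Fix $I=[r_-,r_+]$ with $0<r_-<r_+<a_0:=\sup\pi_0$. We need $\pi_0$ to take the values in $I$ on sets of sufficient volume.

\begin{assumption}\label{ass:I}
There is $c_I>0$ with $\Leb\{x\in D:\pi_0(x)\in A\}\ge c_I\Leb(A)$ for all Borel sets $A\subset I$.
\end{assumption}

\begin{remark}\label{rem:I}
By the coarea formula, this holds when the level-set measure of $V$ is bounded below on the energies $\mu_0-g_0(I)$, as it is under the hypotheses of \citet[Theorem~6.7]{BM}. On $D=\R^d$ it always holds. Indeed, let $x_\star$ minimize $V$. On the compact set $\{\pi_0\in I\}$ we have $|x-x_\star|\ge c$ and $|\nabla\pi_0|\le C$. For a unit vector $e$, the function $u(t)=\pi_0(x_\star+te)$ takes every value in $I$, so
\[
 \Leb(A)\le\int_0^\infty\1_A(u(t))|u'(t)|\dd t\le C\int_0^\infty\1_A(u(t))\,t^{d-1}\dd t .
\]
Now integrate over $e$.
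\end{remark}

\begin{theorem}\label{thm:coef}
Let Assumptions~\ref{ass:V}, \ref{ass:Xi} and~\ref{ass:I} hold. Every coefficient $\xi\in\cH^\beta(H_1)$ satisfies
\begin{equation}\label{eq:inverse}
 \|\xi-\Xi_0\|_{L^2(I)}\le C\,\KL(\pi_0\Vert\pi_\xi)^{\beta/(2\beta+2)} .
\end{equation}
Hence $\|\hXi-\Xi_0\|_{L^2(I)}\le C\,\mathfrak R^{\beta/(2\beta+2)}$ on the event \eqref{eq:oracle}, and the choice of $m$ in Theorem~\ref{thm:oracle} gives the second rate in \eqref{eq:rates}.
\end{theorem}
See Appendix~\ref{pf:coef} for the proof. Unlike Theorem~6.7 of \citet{BM}, the statement does not require $\mathfrak R$ to be small.

\begin{remark}
The passage to finite observation times in \citet[Corollary~6.3]{BM} applies unchanged. If the sample comes from $p_T$ and $\chi^2(p_T\Vert\pi_0)\le\eta$, then the probability of any event changes by at most $\frac12\sqrt{(1+\eta)^n-1}$. Both rates thus persist when $n\eta\to0$.
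\end{remark}

\section{Minimax Lower Bound}\label{sec:lower}

Let $\xi_\star\in\cH^\beta(H/2)$ take values in a compact subset of $(\kappa,K)$, and let $I=[r_-,r_+]\subset J\subset(0,U]$ be nondegenerate intervals. Denote by $\mathfrak X_\beta(J)$ the set of coefficients in $\cH^\beta(H)$ that agree with $\xi_\star$ outside $J$.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass:V}, there is $c>0$ such that, for all $n\ge1$ and every estimator $\widetilde\Xi$ based on $n$ independent observations from $\pi_\xi$,
\[
 \sup_{\xi\in\mathfrak X_\beta(J)}\Prob_\xi\bigl(\|\widetilde\Xi-\xi\|_{L^2(I)}\ge c\,n^{-\beta/(2\beta+3)}\bigr)\ge\tfrac12 .
\]
In particular, $\sup_{\xi\in\mathfrak X_\beta(J)}\E_\xi\|\widetilde\Xi-\xi\|^2_{L^2(I)}\ge\frac12c^2n^{-2\beta/(2\beta+3)}$.
\end{theorem}
See Appendix~\ref{pf:lower} for the proof. This is Theorem~7.2 of \citet{BM} without its regularity condition on the energy levels.

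\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:pi}}\label{pf:pi}

For $\mu\in\R$, put $a=g_\xi^{-1}(\mu)$. By \eqref{eq:mvt},
\[
 ae^{-KV}\le g_\xi^{-1}(\mu-V)\le ae^{-\kappa V}.
\]
The integral of the middle term thus lies in $[aZ_K,aZ_\kappa]$. It is continuous and strictly increasing in $\mu$, and $a$ ranges over $(0,\infty)$. So the integral equals one for exactly one $\mu$, and for this $\mu$ we have $Z_\kappa^{-1}\le a\le Z_K^{-1}$. All the stated bounds follow.\qed

\subsection{Proof of Lemma~\ref{lem:compare}}\label{pf:compare}

(i) One probability density cannot exceed another everywhere. So \eqref{eq:identity} forces $\inf_{(0,U]}G\le\mu\le\sup_{(0,U]}G$, and then gives $|\log(\pi_\xi/\pi_\zeta)|\le\ve:=K\osc G$. For $\ve\le1$,
\[
 \chi^2(\pi_\zeta\Vert\pi_\xi)=\int\pi_\xi(\pi_\zeta/\pi_\xi-1)^2\le(e^\ve-1)^2\le3\ve^2 .
\]
Also $\KL\le\chi^2$, since $\log y\le y-1$.

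(ii) Let $\ve=\|\xi-\zeta\|_\infty$. On $(0,U]$ we have $|G(r)|\le\kappa^{-2}\ve|\log r|$, so $|G(\pi_\zeta)|\le C\ve(1+V)$ by \eqref{eq:env}. Kullback--Leibler divergences are nonnegative, so \eqref{eq:identity} gives
\[
 \int\pi_\zeta\,\omega\,(\mu-G(\pi_\zeta))\le0\le\int\pi_\xi\,\omega\,(\mu-G(\pi_\zeta)).
\]
Hence $\kappa|\mu|\le K\int(\pi_\xi+\pi_\zeta)|G(\pi_\zeta)|\le C\ve$. Insert the bounds on $\mu$ and $G(\pi_\zeta)$ in \eqref{eq:identity}.\qed

\subsection{Proof of Lemma~\ref{lem:sieve}}\label{pf:sieve}

\emph{The approximant.} Let $F(r)=\int_0^r\Xi_0$ and $t_j=U(j/m)^2$ for $0\le j\le m$. On each cell $[t_j,t_{j+1}]$, let $Q$ be the Hermite polynomial of degree at most $2k+3$ that matches $F,F',\dots,F^{(k+1)}$ at both endpoints. Then $Q\in C^{k+1}[0,U]$. Put
\[
 \xi_m=Q',\qquad E=Q-F,\qquad\text{so that}\quad\xi_m-\Xi_0=E'.
\]

On each cell, $[Q^{(k+1)}]_\alpha\le C[F^{(k+1)}]_\alpha$ with $C$ depending only on $\beta$. Indeed, both sides scale alike, so we may take the cell to be $[0,1]$. Subtracting from $F$ its Taylor polynomial of degree $k+1$ at $0$ changes neither side. After this, all the interpolation data are bounded by $[F^{(k+1)}]_\alpha$, and $Q$ is a fixed linear function of these data.

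Thus $[E^{(k+1)}]_\alpha\le C$ on each cell. Since $E^{(k+1)}$ vanishes at the knots, the same bound holds on $[0,U]$ with $2C$. For $r\in[t_j,t_{j+1}]$ we have $r-t_j\le2\sqrt r(\sqrt r-\sqrt{t_j})\le2\sqrt{Ur}/m$. Taylor's formula at $t_j$ therefore gives
\begin{equation}\label{eq:E}
 |E^{(l)}(r)|\le C(\sqrt r/m)^{\beta+1-l},\qquad0\le l\le k+1,\quad0\le r\le U.
\end{equation}
In particular, $\xi_m\in\cH^\beta(H_1)$ for a fixed $H_1$, and $\|\xi_m-\Xi_0\|_\infty\le\eta_0/2$ for $m\ge m_0$.

\emph{The error.} Let $G=g_{\xi_m}-g_0$ and $w(r)=1/(r\Xi_0(r)^2)$. Then $w\le C/r$ and $|w'|\le C/r^2$. Since $G'=-wE'+w(E')^2/\xi_m$, we have
\[
 (G+wE)'=w'E+w(E')^2/\xi_m .
\]
By \eqref{eq:E}, $|wE|\le Cm^{-\beta-1}r^{(\beta-1)/2}$, and the right-hand side above has modulus at most
\[
 Cm^{-\beta-1}r^{(\beta-3)/2}+Cm^{-2\beta}r^{\beta-1}.
\]
As $\beta>1$, this is integrable on $(0,U]$, with integral at most $Cm^{-\beta-1}$. Hence $\osc G\le Cm^{-\beta-1}$. After enlarging $m_0$, the $\chi^2$-bound follows from Lemma~\ref{lem:compare}(i).

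\emph{Membership in the sieve.} The function $N=(\xi_m-\kappa)/(K-\kappa)$ takes values in $[\tau,1-\tau]$, where $S_\tau$ is the identity. So it suffices to realize $N$ in $\mathrm{NN}_m$. As $N$ is $C^1$, its polynomial pieces on the two sides of $t_j$ differ by a multiple of $(r-t_j)^2$. Thus, on $[0,U]$,
\[
 N(r)=R_0(r)+\sum_{j=1}^{m-1}\sigma(r-t_j)R_j(r)
\]
with polynomials $R_j$ of degree at most $2k+2$. Each piece of $N$ is bounded by one on a cell of length at least $U/m^2$, so its coefficients, and those of the $R_j$, are $O(m^{4k+4})$. The identity
\[
 4xy=\sigma(x+y)+\sigma(-x-y)-\sigma(x-y)-\sigma(y-x)
\]
lets one hidden layer multiply two numbers or, with $y=1$, pass a number on. By Horner's scheme, each of the $m$ summands is then a network of bounded size and of any sufficiently large fixed depth $L$. Running these in parallel gives $N\in\mathrm{NN}_m$ when $C_p,C_s,C_B$ are large. This proves (i).

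\emph{The net.} Padded to full width, a network in $\mathrm{NN}_m$ has at most $Cm^2$ parameters. Let the input range over $[0,U]$ and the parameters over $[-m^{C_B},m^{C_B}]$. By induction over the $L$ layers, the values of all units and their partial derivatives in the parameters are bounded by $m^C$. Since $m\le n$, rounding the parameters towards zero to a grid of suitable mesh $n^{-C}$ changes $\kappa+(K-\kappa)S_\tau\circ N$ by at most $1/(2n)$. A rounded vector is specified by the positions and values of at most $\lceil C_sm\rceil$ entries, so there are at most $n^{Cm}$ of them. For each rounded vector that arises from $\cX_m$, put one corresponding element of $\cX_m$ into $\cN$. This proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:exp}}\label{pf:exp}

By \eqref{eq:env}, $|\ell_\xi|\le C_0(1+V)$ for a constant $C_0$. If $D$ is bounded, let $B=C_0(1+\sup_DV)$. Otherwise let $B=C_0(1+4\kappa^{-1}\log n)$. In both cases $\1_{\{\ell_\xi>B\}}\le e^{\kappa V/4}/n$, so \eqref{eq:env} gives
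\begin{equation}\label{eq:tail}
 P_0\bigl(\ell_\xi\1_{\{\ell_\xi>B\}}\bigr)\le C/n .
\end{equation}
Take $\lambda=1/(B+2)$ and $\phi(z)=e^{-z}-1+z\ge0$. We claim that
\begin{equation}\label{eq:phi}
 \phi(\lambda z)\le\tfrac\lambda2\phi(z)+\lambda z\1_{\{z>B\}},\qquad z\in\R .
\end{equation}
For $z\le0$, the power series gives $\phi(\lambda z)\le\lambda^2\phi(z)$. For $z>B$, we have $\phi(\lambda z)\le\lambda z$. For $0\le z\le B$, combine $\phi(\lambda z)\le\lambda^2z^2/2$ with $z^2\le(z+2)\phi(z)\le\phi(z)/\lambda$. The inequality $z^2\le(z+2)\phi(z)$, also used by \citet{BM}, holds because the difference $(z+2)e^{-z}+z-2$ vanishes at $0$ and has derivative $1-(1+z)e^{-z}\ge0$.

Since $P_0e^{-\ell_\xi}=1$, we have $P_0\phi(\ell_\xi)=P_0\ell_\xi$. By \eqref{eq:phi} and \eqref{eq:tail},
\[
 \log P_0e^{-\lambda\ell_\xi}\le P_0e^{-\lambda\ell_\xi}-1=P_0\phi(\lambda\ell_\xi)-\lambda P_0\ell_\xi\le-\tfrac\lambda2P_0\ell_\xi+C\lambda/n .
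\]
Dividing by $\lambda$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{pf:oracle}

By \eqref{eq:env}, $P_0\ell_\xi\le C$ for every $\xi$, so we may assume $m\le n$. Take $\xi_m$ and $\cN$ from Lemma~\ref{lem:sieve}, and put $t=\log((|\cN|+2)/\delta)\ge1$. Apply \eqref{eq:markov} to the functions $-\lambda\ell_\zeta$ for $\zeta\in\cN$, to $\ell_{\xi_m}$, and to $\kappa V/2$. Their exponential moments are bounded by Lemma~\ref{lem:exp}, by $P_0e^{\ell_{\xi_m}}=1+\chi^2(\pi_0\Vert\pi_{\xi_m})$, and by \eqref{eq:env}, respectively. With probability at least $1-\delta$, we obtain
\begin{align*}
 P_0\ell_\zeta&\le2P_n\ell_\zeta+Cb_nt/n\qquad\text{for all }\zeta\in\cN,\\
 P_n\ell_{\xi_m}&\le Cm^{-2(\beta+1)}+t/n,\\
 P_nV&\le C(1+t/n).
\end{align*}
On this event, choose $\zeta\in\cN$ within $1/n$ of $\hXi$. By Lemma~\ref{lem:compare}(ii), $|\ell_\zeta-\ell_{\hXi}|\le C(1+V)/n$. Replacing $\zeta$ by $\hXi$ in the first line therefore changes each side by at most $Ct/n$. Finally, $P_n\ell_{\hXi}\le P_n\ell_{\xi_m}$ by the definition of $\hXi$. Hence
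\[
 P_0\ell_{\hXi}\le2P_n\ell_{\xi_m}+Cb_nt/n\le Cm^{-2(\beta+1)}+Cb_nt/n .
\]
As $t\le Cm\log n+\log(1/\delta)$, this is \eqref{eq:oracle}.\qed

\subsection{Proof of Theorem~\ref{thm:coef}}\label{pf:coef}

Let $\ve^2=\KL(\pi_0\Vert\pi_\xi)=P_0\phi(\ell_\xi)$, with $\phi$ as in Appendix~\ref{pf:exp}, and let $f=g_\xi-g_0-(\mu_\xi-\mu_0)$. By \eqref{eq:identity}, $|\ell_\xi|\ge\kappa|f(\pi_0)|$. On $\{\pi_0\in I\}$ the potential is bounded, by Proposition~\ref{prop:pi}. So on this set $|\ell_\xi|\le C$, and hence $\phi(\ell_\xi)\ge c\,\ell_\xi^2$. Assumption~\ref{ass:I} now gives
\begin{equation}\label{eq:fL2}
 \ve^2\ge c\int_{\{\pi_0\in I\}}f(\pi_0(x))^2\dd x\ge c\,\|f\|_{L^2(I)}^2 .
\end{equation}

The derivative $f'=(\Xi_0-\xi)/(r\xi\Xi_0)$ has $\cH^\beta$-norm at most $C$ on $I$. Cut $I$ into $M$ cells of equal length $h$. On a cell $A$, let $T$ be the Taylor polynomial of $f$ of degree $k+1$ at an endpoint. Then $|f-T|\le Ch^{\beta+1}$ and $|f'-T'|\le Ch^\beta$ on $A$. Moreover $\|T'\|_{L^2(A)}\le Ch^{-1}\|T\|_{L^2(A)}$, by scaling and finite dimension. It follows that
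\[
 \|f'\|^2_{L^2(A)}\le Ch^{-2}\|f\|^2_{L^2(A)}+Ch^{2\beta+1}.
\]
Summing over the cells and using \eqref{eq:fL2},
\[
 \|\xi-\Xi_0\|^2_{L^2(I)}\le C\|f'\|^2_{L^2(I)}\le C(M^2\ve^2+M^{-2\beta}).
\]
If $\ve=0$, let $M\to\infty$. Otherwise take $M=\lceil\ve^{-1/(\beta+1)}\rceil$, which is at most $C\ve^{-1/(\beta+1)}$ because $\ve\le C$. This proves \eqref{eq:inverse}, and the rest follows from Theorem~\ref{thm:oracle}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{pf:lower}

We use two standard facts.
\begin{itemize}
\item \emph{Varshamov--Gilbert.} For $M\ge8$ there is $\Theta\subset\{0,1\}^M$ with $|\Theta|\ge2^{M/8}$ whose distinct elements differ in at least $M/8$ coordinates.
\item \emph{Fano.} Suppose that laws $P_\theta$, $\theta\in\Theta$, satisfy $\KL(P_\theta\Vert P_\star)\le A$ for some law $P_\star$. Then every test for $\theta$ errs, under some $P_\theta$, with probability at least $1-(A+\log2)/\log|\Theta|$.
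\end{itemize}

Take $M=\lceil32n^{1/(2\beta+3)}\rceil$, $h=(r_+-r_-)/M$, and a smooth $\Psi\not\equiv0$ supported in $(0,1)$. For a small constant $\gamma>0$ and $\theta\in\Theta$, define
\[
 G_\theta(r)=\gamma h^{\beta+1}\sum_{j=1}^M\theta_j\Psi\Bigl(\frac{r-r_-}{h}-j+1\Bigr),\qquad
 \xi_\theta=\frac{\xi_\star}{1+r\xi_\star G_\theta'} .
\]
Below, $C$ and $c$ do not depend on $\gamma$. The bumps have disjoint supports, so $\|G_\theta'\|_{\cH^\beta}\le C\gamma$. The inequality $\|uv\|_{\cH^\beta}\le C\|u\|_{\cH^\beta}\|v\|_{\cH^\beta}$ and the geometric series give $\|\xi_\theta-\xi_\star\|_{\cH^\beta}\le C\gamma$. Thus $\xi_\theta\in\mathfrak X_\beta(J)$ for small $\gamma$.

For distinct $\theta,\vartheta\in\Theta$, we have $\xi_\theta-\xi_\vartheta=r\xi_\theta\xi_\vartheta(G_\vartheta'-G_\theta')$, and so
\[
 \|\xi_\theta-\xi_\vartheta\|_{L^2(I)}^2\ge c\gamma^2Mh^{2\beta+1}\ge c\gamma^2n^{-2\beta/(2\beta+3)} .
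\]
On the other hand, $g_{\xi_\theta}-g_{\xi_\star}$ differs from $G_\theta$ by a constant. For small $\gamma$, Lemma~\ref{lem:compare}(i) yields
\[
 n\,\KL(\pi_{\xi_\theta}\Vert\pi_{\xi_\star})\le C\gamma^2nh^{2\beta+2}\le C\gamma^2M\le\tfrac14\log|\Theta| .
\]
Also $\log2\le\frac14\log|\Theta|$, because $M\ge32$. By Fano's inequality, the test that selects the $\xi_\theta$ nearest to $\widetilde\Xi$ in $L^2(I)$ errs with probability at least $1/2$ under some $\theta$. When it errs, $\|\widetilde\Xi-\xi_\theta\|_{L^2(I)}$ is at least half the minimal distance between the alternatives.\qed

\end{document}
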